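# A short proof that pointless K3 surfaces over $\mathbb F_q$ exist exactly when $q\le 11$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auel–Engel–Kedlaya–Shaikh and Brandhorst–Takada proved, with computer assistance, that a K3 surface over $\mathbb F_q$ without rational points exists if and only if $q\le 11$. We give a short proof that can be checked by hand. For $q\ge13$, the inequality of arithmetic and geometric means bounds the determinant of the $(-1)$-eigenlattice of Frobenius from above. One Fourier coefficient of a modular form of weight 14 gives a larger lower bound. For $q\le 11$ we give equations that can be verified directly.

## 1. Introduction

A variety over $\mathbb F_q$ is *pointless* if it has no $\mathbb F_q$-point.

**Theorem 1.** *There is a pointless K3 surface over $\mathbb F_q$ if and only if $q\le 11$.*

### Previous work

The Weil conjectures give a rational point when $q\ge 23$. Theorem 1 was proved in November 2026 by Auel, Engel, Kedlaya and Shaikh [AEKS], and independently by Brandhorst and Takada [BT]. These are the only proofs I know of, and both rely on a computer.

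- [AEKS] enumerates 68,162 candidate Weil polynomials. It eliminates them using a refined Artin–Tate formula [AS], linear programming bounds, a geometric study of classes of square $-2$, $0$ and $2$, overlattices, and certificates that exclude embeddings into Niemeier lattices. Its examples for $q\le11$ are verified with Magma.
- [BT] also enumerates candidate polynomials. It then uses sphere packing bounds, geometric criteria for rational points, and a computer classification of lattices with Frobenius action, based on [T].

Both proofs use the $(-1)$-eigenlattice $L$ of Frobenius, which is definite and has no roots. The idea of comparing upper and lower bounds for $\det L$ comes from [AS], [AEKS] and [BT], and I keep it.

### What is new

In the proof below, that one comparison settles every $q\geq 13$.

1. Sphere packing bounds are replaced by a closed formula (Corollary 3). It uses the embedding of $L$ in the K3 lattice, and it is stronger in the critical ranks. In ranks $16,17,19$ it gives $\det L\ge 316,\,312,\,136$. The general bounds of [AEKS] are $256,\,194,\,86$.
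2. The enumeration of Weil polynomials is replaced by one application of the AM–GM inequality. No candidate survives, so none of the later steps of [AEKS] or [BT] is needed.
3. The examples are written in coordinates in which smoothness and pointlessness take a few lines to check.

The only deep input is the description of Frobenius on an ordinary K3 surface due to Nygaard, Yu and Taelman (Theorem 4), which is also the starting point of [BT].

The identity behind the lower bound (Proposition 2) is of a known kind. If $L$ has $r$ roots, then $12+r/2$ is the weight of a quasi-pullback of Borcherds' form $\Phi_{12}$ [BKPS], and Bruinier and Kuss [BK] express such weights through Eisenstein coefficients. I give a direct proof that uses none of this theory. The role of weight 14 recalls Venkov's treatment of Niemeier lattices [CS, Ch. 18]. Applying AM–GM to Frobenius eigenvalues goes back to Serre [S].

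## 2. A lower bound for the determinant

In this section $\Lambda=U^3\oplus E_8^2$ is the even unimodular lattice of signature $(19,3)$, where $U$ is the hyperbolic plane. Put $Q(x)=\frac12\,x\cdot x$ and $e(z)=e^{2\pi i z}$.

Let $L\subset\Lambda$ be a primitive positive definite sublattice of rank $n$, so $0\le n\le 19$. Let $r$ be the number of its *roots*, the vectors with $Q(x)=1$. Put
$$M=L^\perp,\qquad D=\det L=|\det M|,\qquad k=\operatorname{rk}M=22-n,\qquad w=14-\frac n2=3+\frac k2 .$$

Since $\Lambda$ is unimodular and $L$ is primitive, orthogonal projection gives an exact sequence of free abelian groups
$$0\to M\to\Lambda\to L^\vee\to0.$$
For $y\in L^\vee$, let $\Lambda_y$ be the fibre over $y$. It is a coset of $M$. If a function of $u\in\Lambda_y$ is periodic modulo $cM$ for some $c\geq 1$, we write $\mathbf E_y$ for its mean value. Let $P_j(y)$ be the proportion of $u\in\Lambda_y/jM$ with $Q(u)\equiv1\pmod j$. In particular $P_1(y)=1$.

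**Proposition 2.** *We have*
$$24+r=\frac{(2\pi)^w}{\zeta(3)\,\Gamma(w)\sqrt D}\ \sum_{\substack{y\in L^\vee\\ Q(y)<1}}\bigl(1-Q(y)\bigr)^{w-1}\sum_{j\ge1}\frac{P_j(y)}{j^2}.$$

*Proof.* We average the theta series
$$\theta(\tau)=\sum_{x\in L}e(Q(x)\tau)=1+r\,e(\tau)+\cdots$$
over $\mathrm{SL}_2(\mathbb Z)$ in weight 14, and compute the coefficient of $e(\tau)$.

*Step 1: a Gauss sum.* Let $c\ge1$, $\gcd(c,d)=1$ and $y\in L^\vee$. We claim that
$$G:=\sum_{x\in L/cL}e\Bigl(\tfrac dc\bigl(Q(x)+x\cdot y\bigr)\Bigr)=c^{11}\,\mathbf E_y\,e\bigl(-\tfrac dcQ(u)\bigr).\tag{1}$$

Even unimodular $\mathbb Z_\ell$-lattices are classified by rank and determinant, so $\Lambda\otimes\mathbb Z_\ell\cong U^{11}\otimes\mathbb Z_\ell$ for every prime $\ell$. Thus $Q$ has the form $s_1t_1+\dots+s_{11}t_{11}$ on $\Lambda/c\Lambda$, and
$$\sum_{u\in\Lambda/c\Lambda}e\bigl(-\tfrac dcQ(u)\bigr)=c^{11}.$$
Multiply $G$ by this sum and replace $u$ by $u+x$. This gives
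$$c^{11}G=\sum_{u\in\Lambda/c\Lambda}e\bigl(-\tfrac dcQ(u)\bigr)\sum_{x\in L/cL}e\bigl(\tfrac dc\,x\cdot(y-u)\bigr).$$
The inner sum is $c^n$ if $u$ maps to $y$ in $L^\vee/cL^\vee$, and is $0$ otherwise. The classes mapping to $y$ are the $c^k$ elements of $\Lambda_y/cM$. As $n+k=22$, this proves (1).

*Step 2: transforming $\theta$.* Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(\mathbb Z)$ with $c>0$. Put $z=\tau+d/c$, so that $\gamma\tau=a/c-1/(c^2z)$.

Write the vectors of $L$ as $dx+cv$, where $x$ runs over representatives of $L/cL$ and $v\in L$. Using $ad\equiv1\pmod c$ and then Poisson summation, we get
$$\begin{aligned}\theta(\gamma\tau)&=\sum_{x\in L/cL}e\bigl(\tfrac dcQ(x)\bigr)\sum_{v\in L}e\bigl(-Q(v+\tfrac dcx)/z\bigr)\\&=\frac{(z/i)^{n/2}}{\sqrt D}\sum_{y\in L^\vee}e(Q(y)z)\sum_{x\in L/cL}e\Bigl(\tfrac dc\bigl(Q(x)+x\cdot y\bigr)\Bigr).\end{aligned}$$
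Powers of $z/i$ are taken on the principal branch. Since $(c\tau+d)^{-14}=-c^{-14}(z/i)^{-14}$, formula (1) gives
$$(c\tau+d)^{-14}\,\theta(\gamma\tau)=-\frac{(z/i)^{-w}}{c^3\sqrt D}\sum_{y\in L^\vee}e(Q(y)z)\ \mathbf E_y\,e\bigl(-\tfrac dcQ(u)\bigr).\tag{2}$$

*Step 3: averaging.* Define
$$\mathcal E(\tau)=\theta(\tau)+\sum_{c\ge1}\ \sum_{\substack{d\in\mathbb Z\\ \gcd(c,d)=1}}(c\tau+d)^{-14}\,\theta(\gamma\tau),$$
where $\gamma\in\mathrm{SL}_2(\mathbb Z)$ has bottom row $(c,d)$. This is the sum of the weight 14 translates of $\theta$ over the cosets of $\{\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\}$ in $\mathrm{SL}_2(\mathbb Z)$.

Suppose $\operatorname{Im}\tau$ is bounded away from $0$. By (2), the $(c,d)$ term is $O(c^{-3}|\tau+d/c|^{-w})$. The sum of these bounds over $d$ is $O(c^{-2}(\operatorname{Im}\tau)^{1-w})$. Hence the series converges absolutely and locally uniformly, and $\mathcal E(\tau)\to1$ as $\operatorname{Im}\tau\to\infty$.

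So $\mathcal E$ is a modular form of weight 14 for $\mathrm{SL}_2(\mathbb Z)$ with constant term 1. The space of forms of weight 14 has dimension one. Therefore
$$\mathcal E=E_4^2E_6=1-24\,e(\tau)+\cdots.$$

*Step 4: the coefficient of $e(\tau)$.* Integrate $\mathcal E(\tau)e(-\tau)$ from $i$ to $i+1$, using (2) and $e(-\tau)=e(-z)e(d/c)$. For fixed $c$, the terms with $d$ in one residue class modulo $c$ combine into an integral over the whole line $\operatorname{Im}z=1$.

Fourier inversion of $\int_0^\infty t^{w-1}e(tz)\,dt=\Gamma(w)(2\pi)^{-w}(z/i)^{-w}$ gives
$$\int_{\operatorname{Im}z=1}(z/i)^{-w}e(-tz)\,dz=\begin{cases}(2\pi)^w\,t^{w-1}/\Gamma(w)&\text{if } t>0,\\ 0&\text{if } t\le0.\end{cases}$$
Taking $t=1-Q(y)$, we obtain
$$-24=r-\frac{(2\pi)^w}{\Gamma(w)\sqrt D}\sum_{Q(y)<1}\bigl(1-Q(y)\bigr)^{w-1}\sum_{c\ge1}\frac1{c^3}\ \mathbf E_y\!\!\sum_{d\in(\mathbb Z/c)^\times}\!\!e\Bigl(\tfrac dc\bigl(1-Q(u)\bigr)\Bigr).$$
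The sum over $d$ is a Ramanujan sum. It equals $\sum j\,\mu(c/j)$, taken over the common divisors $j$ of $c$ and $1-Q(u)$. So the sum over $c$ is
$$\sum_{c\ge1}\frac1{c^3}\sum_{j\mid c}j\,\mu(c/j)P_j(y)=\frac1{\zeta(3)}\sum_{j\ge1}\frac{P_j(y)}{j^2}.\qquad\blacksquare$$

As a check on the constants, take $L=E_8^2$ and $M=U^3$. Only $y=0$ occurs, and the sum over $j$ is $\zeta(3)/\zeta(6)$. The formula reads $24+480=(2\pi)^6/(120\,\zeta(6))$, which is correct.

Now put
$$B_k=\left(\frac{(2\pi)^{w}}{24\,\zeta(3)\,\Gamma(w)}\right)^2,\qquad w=3+\frac k2 .$$
With $\zeta(3)=1.2020569\ldots$, all these numbers are determined by
$$B_5=2\Bigl(\frac{128\,\pi^5}{2835\,\zeta(3)}\Bigr)^2=264.236\ldots,\qquad B_6=\Bigl(\frac{\pi^6}{45\,\zeta(3)}\Bigr)^2=315.88\ldots,\qquad B_{k+2}=\Bigl(\frac{4\pi}{k+6}\Bigr)^2B_k.\tag{3}$$

**Corollary 3.** *If $L$ has no roots, then $D\ge B_k$. If moreover $k=5$, then $D\ge312$.*

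*Proof.* All terms on the right side of Proposition 2 are nonnegative. Keeping only $y=0$ gives
$$D\ \ge\ B_k\Bigl(1+\frac{P_2(0)}4+\frac{P_3(0)}9\Bigr)^2\ \ge\ B_k.\tag{4}$$
Suppose that $k=5$ and $D\le311$. Then $265\le D\le 311$, so $64\nmid D$ and $81\nmid D$.

The form $Q$ is not identically zero on $M/2M$. Otherwise $Q/2$ would define an even lattice of rank 5. An even lattice of odd rank has even determinant, so we would have $2^6\mid D$. A nonzero polynomial function of degree at most 2 over $\mathbb F_2$ equals 1 on at least a quarter of all vectors. Hence $P_2(0)\ge\frac14$.

Since $3^4\nmid D$, the form $Q$ has rank at least 2 on $M/3M$. In suitable coordinates it is therefore either $s^2+t^2$ or $st+Q'$, where $Q'$ is a form in the other variables. The form $s^2+t^2$ equals 1 on four of the nine pairs $(s,t)$, and $st$ takes every value at least twice. Hence $P_3(0)\ge\frac29$.

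Now (4) gives $D\ge264\,(1+\frac1{16}+\frac2{81})^2>264\cdot1.18>311$, a contradiction. $\blacksquare$

## 3. There is no pointless K3 surface for $q\ge13$

Let $p$ be the characteristic of $\mathbb F_q$. A K3 surface $X/\mathbb F_q$ is ordinary if and only if $\#X(\mathbb F_q)\not\equiv1\pmod p$. The cohomology of its canonical lift then has the following structure. The statement is taken from the introduction of [T] (properties (M1)–(M3), Theorem A, and the paragraph after it), together with the Lefschetz trace formula. These results are unconditional and hold for all $p$.

**Theorem 4** (Nygaard [N], Yu [Y], Taelman [T]). *Let $X/\mathbb F_q$ be a K3 surface with $\#X(\mathbb F_q)\not\equiv1\pmod p$. There are an even unimodular lattice $\Lambda$ of signature $(3,19)$ and an endomorphism $F$ of $\Lambda$ with the following properties, where $g=F/q$.*

*(a) The map $g$ is a semisimple isometry of $\Lambda\otimes\mathbb Q$ whose eigenvalues have absolute value 1, and $\#X(\mathbb F_q)=1+q\operatorname{tr}g+q^2$.*

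*(b) We have $\Lambda\otimes\mathbb Z_p=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$, with summands of ranks $1,20,1$, and $F\Lambda^s=q^s\Lambda^s$ for $s=0,1,2$.*

*(c) The lattice $\operatorname{Pic}X_{\overline{\mathbb F}_q}$ is identified, compatibly with Frobenius, with the set of $x\in\Lambda$ fixed by some positive power of $g$.*

Suppose now that $q\ge13$ and that $X/\mathbb F_q$ is a pointless K3 surface. Theorem 4 applies, and gives $\operatorname{tr}g=-q-1/q$.

### The lattice

Let $L=\Lambda\cap\ker(1+g)$. This is a primitive sublattice, and by (c) it consists of divisor classes.

An ample class defined over $\mathbb F_q$ is fixed by $g$, so it is orthogonal to $L$. By the Hodge index theorem, $L$ is negative definite. Moreover $L$ contains no class $\delta$ of square $-2$: by Riemann–Roch, $\delta$ or $-\delta$ would be effective, and so could not be orthogonal to an ample class.

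Change the sign of the form. We are then in the situation of Section 2 with $r=0$, and we use the notation $M$, $D$, $k$ from there. Note that $3\le k\le22$.

### An upper bound for $D$

The space $V=M\otimes\mathbb Q$ is stable under $g$, and $1+g$ is invertible on it. We claim that
$$D\le q\,\bigl|\det(1+g\mid V)\bigr|.\tag{5}$$
(An Artin–Tate version of this bound appears in [AS].)

The map $1+g$ kills $L$, and $\Lambda$ projects onto $M^\vee\subset V$. So $(1+g)\Lambda=(1+g)M^\vee$. By (b), the sublattice $\Lambda'=\{x\in\Lambda: Fx\in q\Lambda\}$ has index $q$ in $\Lambda$. It satisfies $(1+g)\Lambda'\subset\Lambda\cap V=M$. Comparing covolumes in $V$, we find
$$\operatorname{covol}M\ \le\ \operatorname{covol}\bigl((1+g)\Lambda'\bigr)\ \le\ q\,\bigl|\det(1+g\mid V)\bigr|\operatorname{covol}M^\vee .$$
Since $[M^\vee:M]=D$, this proves (5).

Write $k=\varepsilon+2m$ with $\varepsilon\in\{1,2\}$ and $m\ge1$. The eigenvalue $-1$ of $g$ does not occur on $V$. The eigenvalue $1$ does occur, because of the ample class, and its multiplicity has the parity of $k$. So we can set aside $\varepsilon$ eigenvalues equal to 1, and group the others into $m$ pairs $\alpha_j,\bar\alpha_j$. We allow $\alpha_j=1$. Put
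$$x_j=(1+\alpha_j)(1+\bar\alpha_j)=(1+\alpha_j)+(1+\bar\alpha_j)\in(0,4].$$
Then $\det(1+g\mid V)=2^\varepsilon x_1\cdots x_m$, and
$$x_1+\dots+x_m=\operatorname{tr}(1+g)-2\varepsilon=22-2\varepsilon-q-\frac1q=:s .$$
By (5) and the AM–GM inequality,
$$D\le2^\varepsilon q\,(s/m)^m.\tag{6}$$

Both $s$ and $qs$ are decreasing functions of $q$ for $q\ge13$, and here $s>0$. We may therefore put $q=13$ on the right side of (6):
$$D\le13\cdot2^\varepsilon\Bigl(\frac{116-26\varepsilon}{13\,m}\Bigr)^m.\tag{7}$$

For $m=1$ we can do better. In that case $s=x_1\le4$, which excludes $q=13$. So $q\ge16$, and (6) gives $D\le126$ for $k=3$ and $D\le124$ for $k=4$.

### The contradiction

The table lists the resulting bounds on the integer $D$. The upper bounds for $k\ge5$ come from (7). For example, the right side of (7) is $4050/13$, $4096/13$ and $54000/169$ for $k=5,6,7$. The lower bounds come from Corollary 3 and (3).

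| $k$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|
| $D\le$ | 126 | 124 | 311 | 315 | 319 | 229 | 233 | 119 | 132 | 48 |
| $D\ge$ | 136 | 201 | 312 | 316 | 345 | 347 | 323 | 280 | 227 | 173 |

| $k$ | 13 | 14 | 15 | 16 | 17 | 18 | 19 | 20 | 21 | 22 |
|---|---|---|---|---|---|---|---|---|---|---|
| $D\le$ | 61 | 15 | 24 | 4 | 8 | 1 | 2 | 0 | 0 | 0 |
| $D\ge$ | 124 | 84 | 55 | 34 | 20 | 11 | 6 | 3 | 2 | 1 |

In every column the two bounds are incompatible. This proves the "only if" part of Theorem 1. $\blacksquare$

## 4. Pointless K3 surfaces for $q\le11$

For $q=5$, the well-known example is the Fermat quartic $x_0^4+x_1^4+x_2^4+x_3^4=0$. It is smooth, and it is pointless because every nonzero fourth power in $\mathbb F_5$ is 1.

For the other fields we use double covers of $S=\mathbb P^1\times\mathbb P^1$, as in [AEKS]. I do not claim that the surfaces are new up to isomorphism. What makes the verification short is a twist that turns the coordinates of rational points into roots of unity.

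### The construction

Let $x,y$ be the coordinates on $S$, and let $\Delta$ be the anticanonical divisor formed by the four lines $x=0,\infty$ and $y=0,\infty$. Let $h$ and $f$ be Laurent polynomials over $\mathbb F_q$ whose exponents in each variable lie in $[-1,1]$ and $[-2,2]$ respectively. They are sections of $\mathcal O(\Delta)$ and $\mathcal O(2\Delta)$, and so they define a double cover
$$Y\to S,\qquad z^2+hz=f.$$
Over the chart $x,y\ne\infty$, its equation is $Z^2+xyh\,Z=x^2y^2f$, where $Z=xyz$.

The direct image of $\mathcal O_Y$ is $\mathcal O_S\oplus\omega_S$, and $\omega_Y$ is trivial by adjunction. So if $Y$ has at worst ordinary double points, its minimal resolution is a K3 surface. For odd $q$ and $h=0$, this holds whenever the branch curve $f=0$ has at worst nodes.

Our $h$ and $f$ will be invariant under $\iota(x,y)=(-1/x,-1/y)$. Then $\iota$ lifts to an involution of $Y$ fixing $z$. Let $Y'$ be the quadratic twist of $Y$ by this involution. Its rational points are the points $P\in Y(\overline{\mathbb F}_q)$ with $\operatorname{Frob}_q(P)=\iota(P)$. No such point lies over $\Delta$, because $\iota$ exchanges $0$ and $\infty$. Hence $Y'$, and with it its minimal resolution, is pointless provided that
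$$z^2+hz=f\ \text{ has no solution with }\ z\in\mathbb F_q\ \text{ and }\ x^{q+1}=y^{q+1}=-1.\tag{$*$}$$

It remains to choose $h$ and $f$, to check $(*)$, and to check the singularities of $Y$ over $\overline{\mathbb F}_q$. We use the abbreviations
$$[t]=t+t^{-1},\qquad \{t\}=t-t^{-1}.$$
For odd $q$ we take $h=0$ and put $u=x^2$, $v=y^2$. In $(*)$ we then have $u^{(q+1)/2}=v^{(q+1)/2}=-1$, and we must show that $f$ is a nonsquare. For even $q$ we must show that $h\neq0$ and that $f/h^2$ has trace 1 over $\mathbb F_2$.

### The cases $q=3,7,11$

The following table verifies $(*)$. In each row, all the values of $f$ are nonsquares.

| $q$ | $f$ | condition on $u$ (and likewise $v$) | $[u][v]$ | values of $f$ |
|---|---|---|---|---|
| 3 | $[u][v]-1$ | $u^2=-1$, so $[u]=0$ | $0$ | $2$ |
| 7 | $[u][v]+1$ | $u^4=-1$, so $[u]^2=2$ | $\pm2$ | $3,\,6$ |
| 11 | $[u][v]-1$ | $u^6=-1$, so $[u]^3=3[u]$ | $0,\,\pm3$ | $10,\,2,\,7$ |

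The branch curve is $[x^2]=\pm1/[y^2]$. The map $x\mapsto[x^2]$ from $\mathbb P^1$ to $\mathbb P^1$ has ramification indices at most 2. So the curve has local equations $\xi^a=\eta^b$ with $a,b\le2$, and it has at worst nodes.

### The case $q=9$

Let $i\in\mathbb F_9$ satisfy $i^2=-1$. The nonzero squares are $\pm1,\pm i$, and the nonsquares are $\pm1\pm i$. Take $f=(1+i)\,\Phi(u,v)$, where
$$\Phi=1+([u]-1)([v]-1)+i\,\{u\}\{v\}.$$
We must show that $\Phi$ is a nonzero square when $u^5=v^5=-1$.

If $u=-1$ or $v=-1$, then $\Phi=1$. Otherwise $[u]$ and $[v]$ are roots of $t^2=t+1$, so each is one of the nonsquares $-1\pm i$. Also $\{u\}^2=[u]^2-1=[u]$, and likewise for $v$.

- If $[u]=[v]=t$, then $\Phi=-t\pm it=t(-1\pm i)$, a product of two nonsquares.
- If $[u]\ne[v]$, then $[u]+[v]=1$ and $[u][v]=-1$. So $\Phi=i\{u\}\{v\}$ and $\Phi^2=-[u][v]=1$, whence $\Phi=\pm1$.

This proves $(*)$. For smoothness, write
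$$u\,\Phi=A_+u^2-([v]+1)\,u+A_-,\qquad A_\pm=[v]-1\pm i\{v\}.$$
The discriminant in $u$ is $-([v]^2-[v]-1)$, which has four simple zeros in $v$. So $\Phi=0$ is a smooth curve of bidegree $(2,2)$.

The polynomial $vA_+=(1+i)v^2-v+(1-i)$ has two distinct nonzero roots. So this curve meets the line $u=\infty$ transversally, away from $v=0,\infty$. By symmetry the same holds for the other three boundary lines. Therefore its preimage under $(x,y)\mapsto(x^2,y^2)$, which is the branch curve, is smooth.

### The cases $q=2,4$

Take $h=1$ and
$$f=[xy^2]+[x^2/y]+\begin{cases}[x/y]+[xy]+1&\text{if } q=2,\\ \omega&\text{if } q=4,\end{cases}$$
where $\omega^2+\omega=1$.

For $q=2$ we have $x^3=y^3=1$ in $(*)$. Then $[xy^2]=[x/y]$ and $[x^2/y]=[xy]$, so $f=1$.

For $q=4$ we have $x^5=y^5=1$. Then $t=[xy^2]$ lies in $\mathbb F_4$ and $[x^2/y]=t^2$. So $f=t+t^2+\omega$ has trace 1. This proves $(*)$ in both cases.

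The map $(x,y)\mapsto(y,1/x)$ preserves $f$ and permutes the four standard affine charts of $S$ cyclically. So it suffices to check smoothness over the chart $x,y\neq\infty$. There the equation has the form
$$Z^2+xyZ=x+y^3+xy\,R(x,y)$$
with $R$ a polynomial. The $Z$-derivative forces $xy=0$ at a singular point. If $y=0$, the $x$-derivative is 1. If $x=0$ and $y\ne0$, the $y$-derivative is $y^2\neq 0$. So $Y$ is smooth.

### The case $q=8$

Let $\beta\in\mathbb F_8$ satisfy $\beta^3=\beta+1$. The elements of trace 0 are $0,\beta,\beta^2,\beta^4$. Take
$$h=[x/y]+\beta^5,\qquad f=h^2+\beta^2\bigl([xy^2]+[x^2y]\bigr).$$
If $x^9=y^9=1$, we can write $x=\nu\lambda$ and $y=\nu/\lambda$ with $\lambda^9=\nu^9=1$. Put $\rho=[\lambda]$. Then
$$h^2=\rho^4+\beta^3,\qquad f=h^2+[\nu^3]\,\beta^2\rho .$$
Both $[\nu^3]$ and $[\lambda^3]=\rho^3+\rho$ lie in $\{0,1\}$. This leaves five values of $\rho$:

| $\rho$ | $0$ | $1$ | $\beta$ | $\beta^2$ | $\beta^4$ |
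|---|---|---|---|---|---|
| $h^2$ | $\beta^3$ | $\beta$ | $\beta^6$ | $1$ | $\beta^5$ |
| $\beta^2\rho/h^2$ | $0$ | $\beta$ | $\beta^4$ | $\beta^4$ | $\beta$ |

Every entry of the last row has trace 0. So $f/h^2$ has trace 1, which proves $(*)$.

For smoothness, substitute $z+\omega h$ for $z$ over $\overline{\mathbb F}_2$, where $\omega^2+\omega=1$. This removes the term $h^2$ from $f$. Over the chart $x,y\ne\infty$, the equation becomes $W=0$, where
$$W=Z^2+HZ+R,\qquad H=x^2+\beta^5xy+y^2,\qquad R=\beta^2(x+y+x^4y^3+x^3y^4).$$
At a singular point we have $H=W_Z=0$ and $R=xW_x+yW_y=0$, and hence $Z=0$. The equations $W_x=W_y=0$ then say that $x^2y^4=x^4y^2=1$. So $x=y\ne0$ and $H=\beta^5x^2\ne0$, a contradiction.

Any singular point of $Y$ lies over the curve $h=0$. The only point of this curve outside our chart is $(\infty,\infty)=\iota(0,0)$. So $Y$ is smooth everywhere.

We have now treated $q=2,3,4,5,7,8,9,11$. This completes the proof of Theorem 1. $\blacksquare$
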